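# Diffusion-induced blowup solutions for dissipative Lotka–Volterra systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Lotka–Volterra system with constant coefficients

$$\partial_t u_i=d_i\Delta u_i+u_i\Big(b_i+\sum_{j=1}^m a_{ij}u_j\Big),\qquad i=1,\dots,m,$$

under the Hofbauer–Sigmund condition on $(a_{ij})$, which characterizes uniform boundedness of the system without diffusion. We prove that this condition guarantees global existence for all diffusion rates if and only if $m\le 2$. For three species, blowup can occur even though the kinetics has a globally stable coexistence state. For four species, it can occur with equal diffusion rates. The examples exist in every dimension and on every smooth bounded domain. The solutions blow up only at a prescribed point $x_0$, with a self-similar intermediate profile and a final profile

$$u_i(x,T)\sim \kappa_i|x-x_0|^{-2},\qquad \kappa_i>0.$$

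We construct the profiles by a fixed point argument and then localize them by a finite dimensional reduction.

## 1. Introduction

The equations introduced by Lotka and Volterra in the 1920s remain the basic model for interacting populations. For $m$ species they read

$$\xi_i'=\xi_i\big(b_i+(A\xi)_i\big),\qquad i=1,\dots,m,\tag{1.1}$$

where $b\in\mathbb R^m$ contains the intrinsic growth rates and $A=(a_{ij})$ is the interaction matrix. If the individuals also move at random in a habitat $\Omega$, we obtain

$$\partial_tu_i=d_i\Delta u_i+u_i\big(b_i+(A\mathbf u)_i\big)\quad\text{in }\Omega\times(0,T),\tag{1.2}$$

with $D=\operatorname{diag}(d_i)$ and $d_i>0$. Throughout, $\Omega$ is either $\mathbb R^N$ or a smooth bounded domain with homogeneous Neumann or Dirichlet conditions. Bounded nonnegative data give a unique nonnegative solution, which is global or blows up in $L^\infty$ in finite time.

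For (1.1), boundedness is completely understood. One calls $A$ a *B-matrix* if

$$\text{for every }\xi\ge0,\ \xi\ne0,\text{ there is an index } i \text{ with }\xi_i>0\text{ and }(A\xi)_i<0.\tag{B}$$

Hofbauer and Sigmund [HS98, §15.2] showed that the solutions of (1.1) are uniformly bounded as $t\to\infty$, for every $b$, exactly when (B) holds. In the Appendix we reprove sufficiency in the form

$$|\xi(t)|\le C(A)\,\big(|b|+t^{-1}\big).\tag{1.3}$$

It is natural to ask whether (B) also prevents blowup in (1.2). Known global existence theorems use other structure, such as invariant rectangles or control of a total mass. In particular, Fellner, Morgan and Tang [FMT20] proved global existence in every dimension when $\sum c_i\xi_i(A\xi)_i\le0$ on the positive orthant for some weights $c_i>0$. See [CGV19, Sou18] for related results under an entropy condition.

On the other hand, diffusion can destroy global existence. Two-component examples are due to Mizoguchi, Ninomiya and Yanagida [MNY98] for unequal diffusions and to Weinberger [Wei99] for equal diffusions. Recently Quittner and Souplet [QS26] treated equal diffusions with Dirichlet conditions. Further examples appear in [PS97], in [MKSZ16] for systems with an immobile species, and in the survey [FN05]. The closest result to ours is that of Lou, Nagylaki and Ni [LNN01], who obtained diffusion-induced blowup in a mutualistic Lotka–Volterra model whose coefficients depend on $x$. To our knowledge, the question has remained open for constant coefficients. The purpose of this paper is to settle it for every number of species.

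Our passage from a profile to a blowup solution follows the finite dimensional reduction of Bricmont and Kupiainen [BK94] and Merle and Zaag [MZ97]; see [CRS19] for nonconstant self-similar profiles. We treat the boundary by an inner–outer decomposition, as in [CPM20]. The main work is the construction of the profiles.

## 2. Main results

Our first system is

$$\begin{cases}\partial_tu=\Delta u+u\,(b_1+z-u-v),\\ \partial_tv=d\Delta v+v\,\big(b_2+\alpha(z-2v)\big),\\ \partial_tz=\Delta z+z\,\big(b_3+K(u+v-z)-\varepsilon z\big).\end{cases}\tag{2.1}$$

**Theorem 2.1 (Three species).** *Let $N\ge1$. There exist $d,\alpha,K,\varepsilon>0$ such that the matrix of (2.1) satisfies (B) and the following hold.*

*(I) For $b=(0,0,\varepsilon)$, the state $(\frac12,\frac12,1)$ is globally asymptotically stable for the positive solutions of the kinetic system.*

*(II) For every $b$, every $\Omega$ and boundary condition as above, and every $x_0\in\Omega$, there are nonnegative data in $C_c^\infty(\Omega)$ whose solution $\mathbf u$ blows up at a finite time $T$, only at $x_0$. Moreover:*

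*(i) (Intermediate profile) There is a radial function $\Phi$ with positive components such that*

$$\Big\|(T-t)\mathbf u(\cdot,t)-\Phi\Big(\frac{\cdot-x_0}{\sqrt{T-t}}\Big)\Big\|_{L^\infty(\Omega)}\le C\sqrt{T-t}.$$

*(ii) (Final profile) As $t\to T$, $\mathbf u(\cdot,t)\to\mathbf u^*$ locally uniformly in $\Omega\setminus\{x_0\}$, and*

$$u_i^*(x)=\kappa_i|x-x_0|^{-2}+O(|x-x_0|^{-1})\quad\text{as }x\to x_0,\qquad\kappa_i>0.$$

Our second system has equal diffusion rates:

$$\begin{cases}\partial_tu=\Delta u+u\,(b_1+z-u-\gamma v-kv),\\ \partial_tv=\Delta v+v\,(b_2+z-u-\gamma v-ku),\\ \partial_tw=\Delta w+w\,\big(b_3+\mu(u+v-w)\big),\\ \partial_tz=\Delta z+z\,\big(b_4+K\mu(w-u-v)-Kz\big).\end{cases}\tag{2.2}$$

**Theorem 2.2 (Equal diffusions).** *Let $N\ge1$. There exist $\gamma,k,\mu,K>0$ such that the matrix of (2.2) satisfies (B) and conclusion (II) of Theorem 2.1 holds for (2.2).*

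**Corollary 2.3 (Sharp number of species).** *Fix $\Omega$ and the boundary condition. Condition (B) implies global existence for (1.2), for all $b$, all $D$ and all bounded nonnegative data, if and only if $m\le2$.*

**Remark 2.4.** We may take $b=0$ in Theorem 2.2. By (1.3), every kinetic solution then tends to zero.

**Remark 2.5 (Open problems).** We do not know whether (B) allows blowup for three species with equal diffusion rates. Some of our coefficients come from a fixed point theorem and are not explicit. We make no claim about the stability of the blowup.

## 3. Formal approach

Consider (2.1) with $b=0$. Suppose that $z$ is large and varies slowly, and that $v$ jumps from $0$ to its carrying capacity $z/2$ across a very thin front. Then $u$ passes from $z$ to $z/2$ across a layer in which $u''+u(z-u-v)\approx0$. Dividing by $u$ and integrating across the layer gives

$$\int(u+v-z)\approx\int (u'/u)^2>0.$$

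This is Lou's identity for the logistic equation in a heterogeneous environment [Lou06]. It shows that the layer acts as a surface source for $z$.

We place the layer on the shrinking sphere $|x-x_0|=R\sqrt{T-t}$. In similarity variables, $z$ should then be close to the Green function of a linear operator with source on $|y|=R$. There are three regions:

- **The core $|y|<R$.** Here $u\approx z$ and $v$ is negligible. The species $v$ cannot invade, because it diffuses slowly and, for large $R$, $z$ is much smaller at the center than on the sphere.
- **The layer $|y|\approx R$.** Here $z$ is produced.
- **The exterior $|y|>R$.** Here $u\approx v\approx z/2$.

In (2.2), the layer comes instead from the segregation of two strong competitors (see [DHMP99]). The sum $u+v$ has a deep dip at their interface. The species $w$ follows $u+v$, and the same identity turns this dip into a source for $z$.

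In both cases the shape of $z$ is almost independent of the details of the layer. This will give an invariant set for Schauder's theorem.

## 4. Formulation of the full problem

### 4.1. Similarity variables

Set $y=(x-x_0)/\sqrt{T-t}$, $r=|y|$ and

$$L_d=-d\Delta+\tfrac12y\cdot\nabla+1,\qquad L=L_1,\qquad \omega=(8+r^2)^{-1}.$$

**Definition 4.1.** A *profile* for $(A,D)$ is a radial $C^2$ function $\Phi:\mathbb R^N\to(0,\infty)^m$ such that $|\Phi|\le C\omega$ and $L_{d_i}\Phi_i=\Phi_i(A\Phi)_i$ for all $i$.

The theorems follow from three propositions, proved in Sections 6, 7 and 8 respectively.

**Proposition 4.2.** *For each $K_0>0$, system (2.1) has a profile for some $d,\varepsilon>0$, $\alpha\ge\frac1{10}$ and $K\in(0,K_0)$.*

**Proposition 4.3.** *System (2.2) has a profile for some $\gamma,k,\mu,K>0$.*

**Proposition 4.4.** *If $(A,D)$ has a profile $\Phi$, then conclusion (II) of Theorem 2.1 holds for (1.2).*

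### 4.2. Radial tools

Here and in Sections 6 and 7, all functions of $y$ are radial. The constants $C,c>0$, and those implicit in $\asymp$, depend only on $N$. We write $C_0$ for the space of continuous functions vanishing at infinity, with the sup norm.

With $\rho_d=r^{N-1}e^{-r^2/4d}$ we have $L_df=-d\rho_d^{-1}(\rho_df')'+f$. If $f$ and $L_df$ are bounded, integration from infinity gives

$$|f'(r)|\le\frac Cr\sup_{s\ge r}|L_df-f|(s)\qquad(r\ge1,\ 0<d\le1).\tag{4.1}$$

For $R\ge1$, put $\zeta=(R^2+r^2)/(R^2-r^2)^2\asymp|r-R|^{-2}$. Direct computation gives

$$0<L\omega\le C\omega^2,\qquad |L_d\zeta|\le CR^2\zeta^2\quad(r\neq R,\ 0\le d\le1).\tag{4.2}$$

The next lemma is the radial form of the Brezis–Oswald argument [BO86].

**Lemma 4.5 (Comparison).** *Let $I$ be $(0,R)$, $(R,\infty)$ or $(0,\infty)$. Let $f_1,f_2\in W^{2,\infty}_{loc}$, with $f_2>0$, be a subsolution and a supersolution on $I$ of*

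$$L_df=a_1f-a_2f^2+a_0,$$

*where the coefficients are locally bounded, $a_2>0$ and $a_0\ge0$. If $I$ is unbounded, assume that $f_j,f_j'$ are bounded at infinity. If $R$ is an endpoint, assume that either both functions are $C^1$ up to $R$ with $f_1(R)\le f_2(R)$, or $f_1$ is bounded and $f_2\to\infty$ at $R$. Then $f_1\le f_2$.*

*Proof.* On a maximal interval where $f_1>f_2$, the function $\mathcal W=\rho_d(f_1'f_2-f_1f_2')$ satisfies

$$d\,\mathcal W'=\rho_d(f_1L_df_2-f_2L_df_1)>0.$$

But $\mathcal W\ge0$ at the left endpoint and $\mathcal W\le0$ at the right endpoint. ∎

Thus positive bounded solutions of these equations, with given boundary value, are unique. We obtain their existence by the usual method of ordered sub- and supersolutions.

The equation $Lf=0$ is Kummer's equation in the variable $r^2/4$. It has the solutions

$$\phi_1={}_1F_1\big(1;\tfrac N2;\tfrac{r^2}4\big),\qquad\phi_2=\int_0^\infty e^{-r^2t/4}(1+t)^{N/2-2}\,dt.$$

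The first is increasing with $\phi_1(0)=1$, and the second is decreasing. They satisfy

$$\phi_1\asymp(1+r)^{2-N}e^{r^2/4},\quad\phi_1'\le Cr\phi_1,\qquad\phi_2\asymp r^{-2},\quad|\phi_2'|\le C\phi_2/r\quad(r\ge\tfrac12).\tag{4.3}$$

We have $L^{-1}f(r)=\int_0^\infty G(r,s)f(s)\,ds$, where

$$G(r,s)=c_N\,\phi_1(\min(r,s))\,\phi_2(\max(r,s))\,\rho_1(s).$$

Moreover $G(s,s)\le C/(1+s)$ for all $s$, and $G(s,s)\ge c/s$ for $s\ge1$. We set

$$\phi^R=G(\cdot,R)/G(0,R).$$

This function equals $\phi_1$ on $[0,R]$ and a multiple of $\phi_2$ on $[R,\infty)$.

**Lemma 4.6 (Concentrated sources).** *There is $c_0\in(0,\frac12)$ with the following property. Let $R\ge1$, $\phi=\phi^R$, and let $f=f_1+f_2$ be bounded. Suppose that $f_1\ge0$ is supported in $|r-R|\le c_0/R$, and that*

$$J:=\int_0^\infty f_1\,dr>0,\qquad\int_0^\infty\frac{|f_2|}{1+r}\,dr\le\frac{c_0J}R.$$

*Then $g=L^{-1}(\phi f)$ and $K=\phi(R)/g(R)$ satisfy $K\asymp R/J$ and $\frac12\phi\le Kg\le2\phi$.*

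*Proof.* We have $g/\phi=\int\Gamma(r,s)f(s)\,ds$ with $\Gamma=G(r,s)\phi(s)/\phi(r)$. Since $\phi/\phi_1$ is nonincreasing and $\phi/\phi_2$ is nondecreasing, $0\le\Gamma\le G(s,s)$. Also $\Gamma(r,R)=G(R,R)$, and (4.3) gives $|\partial_s\ln\Gamma|\le CR$ for $|s-R|\le\frac12$. For small $c_0$, it follows that $g/\phi$ lies between $0.8\,G(R,R)J$ and $1.2\,G(R,R)J$. ∎

## 5. Proof of the main results

We assume Propositions 4.2–4.4. They give conclusion (II) in both theorems.

**Condition (B).** Suppose that $\xi\ge0$ is nonzero and that $(A\xi)_i\ge0$ whenever $\xi_i>0$.

For (2.1), $z=0$ would force $u=v=0$, so $z>0$. The third row gives $u+v>z$, and then the first row gives $u=0$. Hence $v>z$, which contradicts the second row.

For (2.2), $z>0$ would give $w>u+v$, contradicting the third row. Hence $z=0$. The first two rows give $u=v=0$, and the third gives $w=0$, a contradiction.

**Conclusion (I).** Let $b=(0,0,\varepsilon)$. Use the variables $X=(u/z,\,v/z,\,\varepsilon/z)$ and the time $d\tau=z\,dt$. The kinetic system becomes

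$$\frac{dX_i}{d\tau}=-X_i\big(\mathcal M(X-X^*)\big)_i,\qquad X^*=(\tfrac12,\tfrac12,\varepsilon),\qquad\mathcal M=\begin{pmatrix}1+K&1+K&1\\K&2\alpha+K&1\\K&K&1\end{pmatrix}.$$

Take $(c_1,c_2,c_3)=(1,10,1000)$. At $K=0$, the quadratic form of $\operatorname{diag}(c_i)\mathcal M$ is positive definite, uniformly in $\alpha\ge\frac1{10}$. It remains so for $K<K_0$, if $K_0$ is small.

Volterra's function $\sum c_i(X_i-X_i^*\ln X_i)$ is therefore a strict Lyapunov function. Its sublevel sets are compact in the open orthant, and on each of them $z$ is bounded above and below. This proves (I).

**Proof of Corollary 2.3.** For $m\ge3$, add decoupled logistic species to (2.1). This preserves (B).

For $m=2$, condition (B) gives $a_{11},a_{22}<0$ and $a_{12}^+a_{21}^+<a_{11}a_{22}$. Hence there is $p\in(0,\infty)^2$ with $a_{ii}p_i+a_{ij}^+p_j<0$ for $j\ne i$. By the maximum principle, the rectangles $0\le\mathbf u\le Mp$ are invariant for large $M$. The case $m=1$ is the logistic equation. ∎

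## 6. Construction of the profile for three species

We prove Proposition 4.2. Let $R$ be large and set

$$\phi=\phi^R,\qquad\ell=\phi(R)^{-1/2},\qquad\delta=\ell^{3/4}.$$

We write $X\lesssim Y$ for $X\le R^CY$. By (4.3), $\ell\le e^{-R^2/9}$, and

$$\phi\ge c(1+r^2)\ \text{ on }[0,R],\qquad\phi\asymp\frac{R^2}{\ell^2r^2}\ \text{ on }[R,\infty),\qquad\int_0^\infty\frac{\phi\,dr}{1+r}\lesssim\ell^{-2}.\tag{6.1}$$

### 6.1. The invariant set

**Definition 6.1.** Let $\mathcal S$ be the set of $(P,Z)\in C_0\times C_0$ such that

$$\tfrac12\phi\le P\le2\phi,\qquad|LP|\le\delta\phi^2,\qquad|Z-P|\le\delta\phi.$$

The second condition is understood in the sense of distributions, so $P\in W^{2,\infty}_{loc}$. The set $\mathcal S$ is closed and convex. It is nonempty: apply Lemma 4.6 to the indicator of $|r-R|\le\ell^{1/2}$ and take $P=Z=Kg$.

**Lemma 6.2.** *Let $J_r=[r,\infty)$ if $r>R$ and $\phi(r)<r^2$. Otherwise let $J_r=\{s\ge0:|s-r|\le\phi(r)^{-1/2}\}$. Then*

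$$|f'(r)|\le C\phi(r)^{3/2}\sup_{J_r}\Big(\frac{|f|}\phi+\frac{|Lf|}{\phi^2}\Big).\tag{6.2}$$

*For $(P,Z)\in\mathcal S$ and $0\le d\le1$, we have $|P'|\le C\phi^{3/2}$ and*

$$-CR^2\delta\phi^2\le L_dP\le C\phi^2\ \text{ on }[0,R],\qquad|L_dP|\le C\delta\phi^2\ \text{ on }[R,\infty).\tag{6.3}$$

*Proof.* In the first case, (6.2) follows from (4.1), since $r^{-1}\le\phi^{1/2}\le r$. In the second case $1+r\le C\phi^{1/2}$. Then $\phi$ varies by a bounded factor on $J_r$, and (6.2) is the interior gradient estimate on a ball of radius $\phi(r)^{-1/2}$. The bound on $P'$ follows.

Since $L_d=dL+(1-d)L_0$, it suffices to prove (6.3) for $h=L_0P=P+\frac r2P'$. On $[0,R]$, the upper bound follows from (6.1). The lower bound follows from

$$P'=\rho_1^{-1}\int_0^r\rho_1(P-LP)\ge-\delta\rho_1^{-1}\int_0^r\rho_1\phi^2\ge-C\delta r\phi^2.$$

On $[R,\infty)$ we use the identity

$$h'-\tfrac r2h=-\tfrac r2LP+\big(2-\tfrac N2\big)P'.$$

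Integrating from infinity gives $|h|\le\delta\phi^2+C\phi^{3/2}/r\le C\delta\phi^2$. ∎

### 6.2. The front

**Lemma 6.3.** *There is $\alpha_+=\alpha_+(N)$ such that, for $d$ small depending on $R$, the following holds. For each $(P,Z)\in\mathcal S$ there is a unique pair consisting of $\alpha\in[\frac1{10},\alpha_+]$ and a positive bounded function $V$ with*

$$L_dV=\alpha V(Z-2V),\qquad\alpha V(R)=P(R)/40.$$

*Moreover,*

$$V\le(\tfrac12+R^C\delta)P,\qquad V\ge cP\ \text{ on }[R,\infty),\qquad V\le\frac{R^5}{R-r}\ \text{ on }[0,R).\tag{6.4}$$

*Proof. Step 1: Choice of $\alpha$.* For $\alpha\ge\frac1{10}$, let $Y_\alpha$ be the positive bounded solution of $L_dY=Y(\alpha Z-2Y)$ if it exists, and $0$ otherwise. By (6.3):

- the function $(\frac12+R^C\delta)\alpha P$ is a supersolution;
- the function $P/40$ is a subsolution on $[R,\infty)$;
- for a large constant $\alpha_+$, the function $\alpha_+P/3$ is a subsolution when $\alpha=\alpha_+$.

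Next, $Y_{1/10}=0$ for small $d$. Indeed, choose $\beta=\beta(R)$ with $\phi\le1+\beta r^2$, and let $E=e^{\beta r^2}$. For small $d$,

$$L_dE/E\ge\tfrac12(1+\beta r^2)>Z/10.$$

So $Y_{1/10}/E$ cannot have a positive maximum.

By local compactness, the set of $\alpha\in[\frac1{10},\alpha_+]$ with $Y_\alpha(R)\ge P(R)/40$ is closed. It contains $\alpha_+$ but not $\frac1{10}$. Let $\alpha$ be its minimum.

Lemma 4.5 gives $Y_\alpha\ge P/40$ on $[R,\infty)$, so $\inf Y_\alpha/Z>0$. For each small $\nu>0$, the function $(1-\nu)Y_\alpha$ is therefore a subsolution for all slightly smaller parameters. Minimality then forces $Y_\alpha(R)=P(R)/40$.

By Lemma 4.5 and the strong maximum principle, $Y_\alpha(R)$ is strictly increasing in $\alpha$ where it is positive. This gives uniqueness. The function $V=Y_\alpha/\alpha$ satisfies the first two bounds in (6.4), and $V(R)\le P(R)/4$.

*Step 2: Estimate in the core.* Define $r_*\in(1,R)$ by $\phi(r_*)=R^3$. On $[0,r_*]$, the third bound follows from $V\le2R^3$.

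For $[r_*,R]$, fix $R$ and take any sequences $d_n\to0$ and $(P_n,Z_n)\in\mathcal S$. By (4.1), the $V_n$ are uniformly Lipschitz on this interval. Along a subsequence, $\alpha_n\to\alpha$, $V_n\to V$ uniformly, $P_n\to P$ in $C^1$, and $Z_n\to Z$ weakly-$*$. The limit $\theta=V/P$ satisfies

$$\tfrac r2\theta'=\theta\big(\alpha(Z-2V)-L_0P/P\big),\qquad\theta(R)\le\tfrac14.$$

Here $L_0P/P\le CR\phi^{1/2}\le CR^{-1/2}\phi$. Hence $\theta'\ge c\phi\theta/R$ wherever $\theta\le\frac13$.

Integrating backwards from $R$, and using that $\phi$ is increasing, we find

$$V(r)\le2\phi(r)e^{-c\phi(r)(R-r)/R}\le\frac{CR}{R-r}.$$

Uniform convergence now gives the third bound in (6.4) for all small $d$. ∎

We fix such a $d$.

### 6.3. Estimates away from the front

**Lemma 6.4.** *Let either $I=(R,\infty)$ and $0<d'\le1$, or $I=(0,R)$ and $d'=1$. Suppose that on $I$*

$$|f|\le C\phi,\qquad a\ge c\phi,\qquad|L_{d'}f+af|\lesssim\phi(\delta\phi+\zeta).$$

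*Then $|f|\lesssim\delta\phi+\zeta$ on $I$.*

*Proof.* Let $\bar f=R^{C'}(\delta P+\zeta)$ with $C'$ large. Where $R^3\zeta\ge\phi$, we have $|f|\le\bar f$. On the remaining set, (4.2), (6.3) and Definition 6.1 give $|L_{d'}\bar f|\le\frac12a\bar f$. Hence $L_{d'}\bar f+a\bar f\ge|L_{d'}f+af|$ there, and the maximum principle applies. ∎

The function $f=V-P/2$ satisfies

$$L_df+2\alpha Vf=\alpha V(Z-P)-\tfrac12L_dP.$$

Therefore

$$|V-P/2|\lesssim\delta\phi+\zeta\quad\text{on }(R,\infty).\tag{6.5}$$

By (6.4), $P/4$ and $2P$ are a subsolution and a supersolution of

$$LU=U(Z-V-U).$$

Let $U\in[P/4,2P]$ be the solution, and set $\sigma=\ln(P/U)$.

**Lemma 6.5.** *We have $|\sigma|\le C$, $\sigma'^2\le C\phi$, and*

$$\int_{|r-R|\le R^{-2}}\sigma'^2\,dr\ge c\ell^{-7/8},\qquad\int_{|r-R|\ge R^{-2}}\frac{\sigma'^2}{1+r}\,dr\lesssim\ell^{-1/2}.$$

*Proof.* The bound on $\sigma$ is immediate, and the bound on $\sigma'$ follows from (6.2). Let $f=U-P$ on $(0,R)$ and $f=U-P/2$ on $(R,\infty)$. On these two intervals, respectively,

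$$Lf+Uf=U(Z-P-V)-LP,$$

$$Lf+Uf=U\big(Z-P-(V-P/2)\big)-\tfrac12LP.$$

By (6.4), (6.5) and Lemma 6.4,

$$|f|/\phi+|Lf|/\phi^2\lesssim\delta+\zeta/\phi.\tag{6.6}$$

At $r=R\pm\ell^{7/8}$ the right side is $O(\ell^{1/4})$. Thus $\sigma$ changes by $\ln2+o(1)$ between these two points, as $R\to\infty$. The Cauchy–Schwarz inequality gives the first integral estimate.

If $|r-R|\ge R^{-2}$, then $J_r$ lies on one side of $R$, at distance at least $R^{-2}/2$ from it. We combine (6.2) and (6.6) with $\sigma'=-(P/U)(f/P)'$. This gives $\sigma'^2\lesssim\delta^2\phi+1$ for $r\le R-R^{-2}$, and $\sigma'^2\lesssim\delta^2\phi$ for $r\ge R+R^{-2}$. Since $\delta^2\ell^{-2}=\ell^{-1/2}$, the second integral estimate follows from (6.1). ∎

### 6.4. Conclusion of Proposition 4.2

Define

$$g=L^{-1}\big(P(\sigma'^2-\ell^2Z)\big),\qquad K=\phi(R)/g(R),\qquad\tilde P=Kg,\qquad\tilde Z=\tilde Pe^{K\sigma}.$$

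Apply Lemma 4.6 with $f_1=(P/\phi)\sigma'^2\mathbf 1_{|r-R|\le R^{-2}}$. By Lemma 6.5, $J\ge c\ell^{-7/8}$ and $\int|f_2|/(1+r)\lesssim\ell^{-1/2}$. For large $R$ we obtain

$$0<K\le CR\ell^{7/8},\qquad\tfrac12\phi\le\tilde P\le2\phi,\qquad|L\tilde P|\le CK\phi^2,\qquad|\tilde Z-\tilde P|\le CK\phi.$$

Since $CK\le\delta$, the map $(P,Z)\mapsto(\tilde P,\tilde Z)$ sends $\mathcal S$ into itself.

Its image is uniformly Lipschitz and decays uniformly at infinity, so it is relatively compact. The map is also continuous. Indeed, along a convergent sequence in $\mathcal S$, the functions $P,V,U$ are precompact in $C^1_{loc}$. Uniqueness identifies their limits and the limit of $\alpha$, and dominated convergence applies to $g$.

Schauder's theorem gives a fixed point. At this point $P,U,V,Z$ are $C^2$, and

$$LP/P=K(\sigma'^2-\ell^2Z),\qquad Z=P^{1+K}U^{-K}.$$

Differentiating the second relation,

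$$\frac{LZ}Z=(1+K)\frac{LP}P-K\frac{LU}U-K(1+K)\sigma'^2=K(U+V-Z)-\varepsilon Z,$$

where $\varepsilon=K(1+K)\ell^2$. Thus $(U,V,Z)$ is a profile for (2.1). Finally, $K\to0$ as $R\to\infty$. ∎

## 7. Construction of the profile for four species

We prove Proposition 4.3. Now $R=1$ and $\phi=\phi^1\asymp\omega$. Constants that may depend on $k$ are written $C_k,c_k$.

Choose a function $\underline Y$, smooth and positive off the unit sphere, equal to $|r-1|+N(r-1)^2$ near $r=1$ and to $\omega$ for $r\ge2$. Then $L\underline Y<0$ on both sides of $r=1$, close to the sphere. Hence, for some $C_1$,

$$L\underline Y\le C_1\phi\,\underline Y\quad(r\ne1),\qquad\underline Y\le C_1\phi.$$

Fix $M=8C_1$. Let $\mathcal S'$ be the closed convex set of $(Z,q)\in C_0\times C_0$ with

$$\tfrac12M\phi\le Z\le2M\phi,\qquad0\le q\le\tfrac14M\phi.$$

### 7.1. The segregated state

Given $(Z,q)\in\mathcal S'$, solve

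$$LY=Y(Z-q-Y)\quad(r\ne1),\qquad Y(1)=0,$$

separately inside and outside the sphere. The barriers $\underline Y$ and $C\omega$ give a unique positive bounded solution on each side. It satisfies $Y\asymp\omega\min(1,|r-1|)$. Put

$$\gamma=\frac{Y'(1^+)}{|Y'(1^-)|}\asymp1,\qquad F=Z-q-Y,\qquad\Psi=\begin{cases}Y,&r\le1,\\-Y/\gamma,&r\ge1.\end{cases}$$

The choice of $\gamma$ makes $\Psi$ of class $C^1$. Hence $L\Psi=F\Psi$ on $\mathbb R^N$, with $|F|\le C\omega$.

### 7.2. The overlap

For large $k$, consider

$$L\Sigma=F\Sigma-\tfrac k2(\Sigma^2-\Psi^2).$$

Both $\Psi$ and $-\Psi$ are solutions, and $C\omega$ is a supersolution with $C$ independent of $k$. So there is a solution with $|\Psi|\le\Sigma\le C\omega$.

The functions $U=(\Sigma+\Psi)/2$ and $V=(\Sigma-\Psi)/2$ satisfy

$$LU=U(F-kV),\qquad LV=V(F-kU).\tag{7.1}$$

They are positive by the strong maximum principle, and $\Sigma$ is unique by Lemma 4.5. Set

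$$n=\min(U,V),\qquad H=2kUV/\Sigma.$$

Then $L\Sigma=(F-H)\Sigma$ and $0\le H\le2kn$.

**Lemma 7.1.** *Uniformly on $\mathcal S'$,*

$$H\le C\zeta,\qquad n\le Ck^{-1/3}\omega,\qquad\int_{1/2}^{3/2}H\,dr\ge c(\ln k)^2-C.$$

*Proof.* Off the sphere, $Ln\le Fn-kn^2$. By (4.2), $C\zeta/k$ is a supersolution of the corresponding equation. Hence $kn\le C\zeta$, which gives the first bound.

Let $\tau=k^{-1/3}$. At $|r-1|=\tau$ we have $\Sigma=|\Psi|+2n\le C\tau$, and everywhere $L\Sigma\le C$. Comparison with $C\big(\tau+\tau^2-(r-1)^2\big)$ gives $\Sigma\le C\tau$ for $|r-1|\le\tau$. Together with $kn\le C\zeta$, this proves the second bound.

The function $p=\Sigma'/\Sigma$ satisfies

$$p'+p^2+\Big(\frac{N-1}r-\frac r2\Big)p=1-F+H.$$

Multiply by the square of a cutoff supported in $(\frac12,\frac32)$ and equal to $1$ on $[1,\frac54]$. Integration by parts and Young's inequality give

$$\int_1^{5/4}p^2\le C+C\int_{1/2}^{3/2}H.$$

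Since $\Sigma(1)\le C\tau$ and $\Sigma(\frac54)\ge c$, the left side is at least $c(\ln k)^2$. ∎

### 7.3. The species $w$

**Lemma 7.2.** *For $\mu$ large depending on $k$, the equation $LW=\mu W(\Sigma-W)$ has a unique positive bounded solution. The function $h=\mu(W-\Sigma)$ satisfies $|h-H|\le C\omega$.*

*Proof.* Harnack's inequality and $\Sigma\ge|\Psi|$ give $\Sigma\ge c_k\omega$. Let $\theta=\Psi/\Sigma$, so that $H=\frac k2\Sigma(1-\theta^2)$. By (4.1) and local estimates, $\theta'^2\le C_k\omega$. The equations for $\Sigma$ and $\Psi$ give

$$LH=(F-H)H+k\Sigma(\theta'^2-H\theta^2).$$

Hence $|LH|\le C_k\omega^2$.

Choose $C_2$ with $|F|\le(C_2-1)\omega$. Set $h_\pm=H\pm C_2\omega$ and $W_\pm=\Sigma+h_\pm/\mu$. Then

$$LW_\pm-\mu W_\pm(\Sigma-W_\pm)=\Sigma(F\pm C_2\omega)+\mu^{-1}(Lh_\pm+h_\pm^2).$$

The first term on the right has sign $\pm$ and size at least $c_k\omega^2$. The second has size at most $C_k\omega^2/\mu$. For large $\mu$, the functions $W_-$ and $W_+$ are therefore a positive subsolution and supersolution. ∎

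### 7.4. Conclusion of Proposition 4.3

Define

$$g=L^{-1}\big(Z(h-Z)\big),\qquad K=M\phi(1)/g(1),\qquad\tilde Z=Kg,\qquad\tilde q=(1+\gamma)n.$$

Apply Lemma 4.6 with $f_1=(Z/\phi)H\mathbf 1_{|r-1|\le c_0}$. By Lemmas 7.1 and 7.2, $|f_2|\le C\omega$, while $J\to\infty$ as $k\to\infty$. Fix $k$ large, and then $\mu$ large. We obtain $K>0$ and $(\tilde Z,\tilde q)\in\mathcal S'$.

The image of this map is uniformly Lipschitz and decays uniformly at infinity. Continuity follows as in Section 6.4, from the uniqueness of $Y$, $\Sigma$ and $W$. Schauder's theorem gives a fixed point.

Since $U=n+\Psi^+$, $V=n+\Psi^-$ and $Y=\Psi^++\gamma\Psi^-$, at the fixed point we have

$$F=Z-(1+\gamma)n-Y=Z-U-\gamma V.$$

We also have $LZ=KZ\big(\mu(W-U-V)-Z\big)$. Together with (7.1) and Lemma 7.2, this shows that $(U,V,W,Z)$ is a profile for (2.2). ∎

## 8. Finite dimensional reduction

We prove Proposition 4.4. Take $x_0=0$ and $T<1$. Constants may now depend on $A,D,b,\Phi$ and $\Omega$. Let $B=\operatorname{diag}(b_i)$ and $Q_i(\xi)=\xi_i(A\xi)_i$.

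The function

$$\bar u(x,t)=(T-t)^{-1}\Phi\big(x/\sqrt{T-t}\big)$$

solves $\partial_t\bar u=D\Delta\bar u+Q(\bar u)$, and $|\bar u|\le C(T-t+|x|^2)^{-1}$. By interior estimates, it extends smoothly to $t=T$ away from $x=0$. Scaling gives $\bar u_i(x,T)=\kappa_i|x|^{-2}$, and the strong maximum principle gives $\kappa_i>0$.

### 8.1. The linearized problem

For $0<\eta<1$, write $\|f\|_j=\sup_{0\le t<T}(T-t)^{j-\eta}\|f(t)\|_\infty$.

**Lemma 8.1.** *There are $\eta\in(\frac12,1)$, a finite dimensional space $E\subset C_c^\infty(\mathbb R^N;\mathbb R^m)$ and a constant $C$, all independent of $T$, with the following property. There is a linear map assigning to each $F\in C([0,T);C_0)$ with $\|F\|_2<\infty$ a solution of*

$$\partial_t\psi=D\Delta\psi+Q'(\bar u)\psi+F\quad\text{in }\mathbb R^N\times(0,T)$$

*such that $\|\psi\|_1+\|\nabla\psi\|_{3/2}\le C\|F\|_2$ and $\psi(x,0)=T^{-1}p_0(x/\sqrt T)$ with $p_0\in E$.*

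*Proof.* Use the variables $y$ and $s=-\ln(T-t)\ge s_0:=-\ln T$. The functions $p=(T-t)\psi$ and $f=(T-t)^2F$ satisfy

$$\partial_sp=\big(D\Delta-\tfrac12y\cdot\nabla-1+Q'(\Phi)\big)p+f.$$

Without the potential $Q'(\Phi)$, the semigroup on $C_0$ is

$$(S_0(s)p)_i(y)=e^{-s}\big(e^{d_i(1-e^{-s})\Delta}p_i\big)(e^{-s/2}y).$$

It is strongly continuous and has norm $e^{-s}$. Moreover $\|\nabla S_0(s)\|\le Cs^{-1/2}$ for $s\le1$.

Let $S(s)$ be the semigroup with the potential. Since $Q'(\Phi)$ vanishes at infinity, the operators $Q'(\Phi)S_0(\tau)$, $\tau_0\le\tau\le1$, map the unit ball into one compact set, for each $\tau_0>0$. Duhamel's formula then shows that $S(1)-S_0(1)$ is compact.

Consequently, the spectrum of $S(1)$ in $|\lambda|>e^{-1}$ consists of isolated eigenvalues of finite algebraic multiplicity. Choose $\eta\in(\frac12,1)$ so that none lies on $|\lambda|=e^{-\eta}$. The Riesz projection $\Pi$ for $|\lambda|>e^{-\eta}$ has finite rank. For some $\nu>0$ and all $s\ge0$,

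$$\|S(s)(1-\Pi)\|\le Ce^{-(\eta+\nu)s},\qquad\|S(-s)\Pi\|\le Ce^{(\eta-\nu)s}.$$

By density, there is a subspace $E\subset C_c^\infty$ that $\Pi$ maps bijectively onto its range. Choose $p_0\in E$ by

$$\Pi p_0=-\int_{s_0}^\infty S(s_0-\tau)\Pi f(\tau)\,d\tau,$$

and solve with $p(s_0)=p_0$. Then

$$\Pi p(s)=-\int_s^\infty S(s-\tau)\Pi f(\tau)\,d\tau.$$

Since $\|f(s)\|_\infty\le e^{-\eta s}\|F\|_2$, the two semigroup bounds give $\|p(s)\|_\infty\le Ce^{-\eta s}\|F\|_2$. The same bound for $\nabla p$ follows from Duhamel's formula for $S_0$ on unit time intervals, using $\|\nabla p_0\|_\infty\le C\|p_0\|_\infty$ on $E$. ∎

### 8.2. The nonlinear problem

Fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. We seek $\mathbf u=\chi\bar u+\psi$. System (1.2) becomes

$$\partial_t\psi-D\Delta\psi=\chi Q'(\bar u)\psi+Q(\psi)+B\psi+\mathcal E,\tag{8.1}$$

where

$$\mathcal E=(\chi^2-\chi)Q(\bar u)+D[\Delta,\chi]\bar u+\chi B\bar u.$$

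The error $\mathcal E$ is supported in $\operatorname{supp}\chi$, and $|\mathcal E|\le C(T-t+|x|^2)^{-1}$.

Write $\psi=\chi\psi_1+\psi_2$, where $\psi_1$ is given by Lemma 8.1 with $F=\chi Q'(\bar u)\psi_2$. Thus $\psi_1$ depends linearly on $\psi_2$, and

$$\|\psi_1\|_1+\|\nabla\psi_1\|_{3/2}\le C\|\psi_2\|_1.$$

Equation (8.1) holds provided that

$$\partial_t\psi_2-D\Delta\psi_2=\chi(1-\chi)Q'(\bar u)(\psi_2-\psi_1)+D[\Delta,\chi]\psi_1+B\psi+Q(\psi)+\mathcal E.\tag{8.2}$$

We solve (8.2) in $\Omega$ with the given boundary condition and $\psi_2(0)=0$. By the maximum principle, the solution operator of the left side has norm at most $(1-\eta)^{-1}$ from $\|\cdot\|_2$ to $\|\cdot\|_1$. In the norm $\|\cdot\|_2$:

- the linear terms on the right are bounded by $CT^{1/2}\|\psi_2\|_1$;
- $Q(\psi)$ is bounded by $CT^\eta\|\psi_2\|_1^2$, with the corresponding Lipschitz estimate;
- $\mathcal E$ is bounded by $CT^{1-\eta}$.

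For small $T$, the contraction principle gives a continuous solution with $\|\psi_2\|_1\le1$. By parabolic regularity, $\mathbf u$ is a classical solution of (1.2) on $(0,T)$, and

$$|\psi|\le C(T-t)^{\eta-1}.\tag{8.3}$$

Its initial value is $\chi T^{-1}(\Phi+p_0)(x/\sqrt T)$, where $p_0\in E$ and $\|p_0\|_\infty\le CT^\eta$. The elements of $E$ are supported in a common compact set, on which $\Phi$ has a positive lower bound. So the data are nonnegative for small $T$. We fix such a $T$.

### 8.3. Estimates away from the blowup point

Choose a smooth function $\vartheta$, equal to $|x|^2$ near $0$, positive elsewhere, and constant outside $\operatorname{supp}\chi$. For $\Lambda\ge1$, let $\Theta=\Lambda(T-t)+\vartheta$.

Where $\vartheta\ge\Lambda(T-t)$, we have $|\chi\bar u|\le C/\Theta$. Elsewhere we estimate $\chi Q'(\bar u)\psi$ directly by (8.3). Equation (8.1) then gives

$$|\partial_t\psi_i-d_i\Delta\psi_i|\le\Big(\frac C\Theta+a'(t)\Big)\max_j|\psi_j|+C_\Lambda\Theta^{\eta-2},$$

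where $a(t)=C\int_0^t(T-t')^{\eta-1}dt'$ is bounded and $C$ is independent of $\Lambda$.

The function $\bar\psi=Me^{a(t)}\Theta^{\eta-1}$ satisfies

$$\partial_t\bar\psi-d_i\Delta\bar\psi\ge\Big(\frac{(1-\eta)\Lambda-C}\Theta+a'\Big)\bar\psi,$$

and it is constant in $x$ near $\partial\Omega$. Choose $\Lambda$ large and then $M$ large. The maximum principle gives $|\psi_i|\le\bar\psi$ for all $i$. Since $\eta>\frac12$, we conclude that

$$|\mathbf u-\bar u|\le C\big(1+(T-t+|x|^2)^{-1/2}\big)\quad\text{in }\Omega\times[0,T).$$

This proves (i), and shows that $0$ is the only blowup point. Interior estimates give convergence as $t\to T$ away from $0$. Passing to the limit in the last inequality proves (ii). ∎

## 9. Appendix: proof of (1.3)

Suppose that (B) holds and (1.3) fails. Then there are parameters $b^n$, nonnegative solutions $\xi^n$ and times $t_n$ with

$$|\xi^n(t_n)|\ge n\big(|b^n|+t_n^{-1}\big).$$

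Let $s_n$ maximize $s|\xi^n(s)|$ on $[0,t_n]$, and put $M_n=|\xi^n(s_n)|$. Then $M_ns_n\ge n$ and $M_n\ge n|b^n|$.

The functions $M_n^{-1}\xi^n(s_n+\tau/M_n)$ are bounded by $2$ on $[-n/2,0]$. A subsequence converges to a bounded nonnegative solution of $\xi_i'=\xi_i(A\xi)_i$ on $(-\infty,0]$, with $|\xi(0)|=1$.

Let $I$ be the set of its positive components, and let $A_I$ be the corresponding principal submatrix. By (B), no nonzero $\xi\ge0$ satisfies $A_I\xi\ge0$. Ville's theorem of the alternative therefore gives $p\ge0$ such that all entries of $p^{\mathsf T}A_I$ are negative. Hence

$$\frac d{d\tau}\sum_{i\in I}p_i\ln\xi_i\le-c|\xi|.$$

Since $\xi$ is bounded, this implies $\int_{-\infty}^0|\xi|<\infty$. But then $\ln\xi_i$ is bounded on $(-\infty,0]$ for each $i\in I$, which contradicts the convergence of that integral. ∎
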